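\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\tight}{\setlength{\itemsep}{0pt}}

\newcommand{\OR}{\ensuremath{\mathrm{OR}}}
\newcommand{\NAND}{\ensuremath{\mathrm{NAND}}}
\newcommand{\ORconj}{\ensuremath{\text{\textup{OR-conj}}}}
\newcommand{\NANDconj}{\ensuremath{\text{\textup{NAND-conj}}}}
\newcommand{\IMconj}{\ensuremath{\text{\textup{IM-conj}}}}

\newcommand{\Ror}{R_{\mathrm{OR}}}
\newcommand{\Rnand}{R_{\mathrm{NAND}}}
\newcommand{\Rimp}{R_{\rightarrow}}
\newcommand{\Rneq}{R_{\neq}}
\newcommand{\Req}{R_{=}}
\newcommand{\Gpin}{\Gamma_{\mathrm{pin}}}

\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\bc}{\bar{c}}
\newcommand{\bm}{\bar{m}}
\newcommand{\bt}{\bar{t}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bv}{\bar{v}}
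\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}

\newcommand{\nCSP}{\ensuremath{\#\mathrm{CSP}}}
\newcommand{\nBIS}{\ensuremath{\#\mathrm{BIS}}}
\newcommand{\nIS}{\ensuremath{\#\mathrm{IS}}}
\newcommand{\nSAT}{\ensuremath{\#\mathrm{SAT}}}
\newcommand{\nPN}{\ensuremath{\#\mathrm{1P1NSAT}}}
\newcommand{\nHIS}[1]{\ensuremath{\#w\text{-}\mathrm{HIS}_{#1}}}

\newcommand{\FP}{\ensuremath{\mathbf{FP}}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\RP}{\ensuremath{\mathbf{RP}}}
\newcommand{\nP}{\ensuremath{\#\mathbf{P}}}
\newcommand{\APle}{\leq_{\mathrm{AP}}}
\newcommand{\APeq}{\equiv_{\mathrm{AP}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Approximation Trichotomy\\
       for Bounded-Degree Boolean \#CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

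\begin{document}
\maketitle

\begin{abstract}
Dyer, Goldberg, Jalsenius and Richerby classified the complexity of
approximately counting the solutions of a Boolean CSP in which variables
can be pinned to constants and each variable occurs at most $d$ times,
for $d\geq 6$. Depending on the constraint language, the problem is
exactly solvable in polynomial time, is equivalent to counting
independent sets in bipartite graphs, or has no FPRAS unless $\NP=\RP$.
We give a short proof of this theorem. It rests on the fact that every
non-affine Boolean relation can be pinned so that exactly three tuples
remain. This leads to gadgets that encode the edges of a graph without
raising the degree of any vertex, so the hardness proof needs neither a
simulation of equality nor the trichotomy for unbounded degree. With one
more lemma, we also recover the finer classification for all $d\geq 3$.
\end{abstract}


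\section{Introduction}
\label{sec:intro}

An instance of a constraint satisfaction problem (CSP) has a collection
of variables and a collection of constraints, each of which lists the
joint values permitted for a few of the variables. Many combinatorial
objects are naturally the solutions of such instances. Take, for example,
a Boolean variable for each vertex of a graph and forbid the two ends of
any edge from both being~$1$. The solutions are then the independent
sets, and the number of constraints on a variable is the degree of its
vertex. This paper is about how widely that example can be reproduced,
with the same degrees, using other kinds of constraint.

\subsection{Decision CSP}

The relations that constraints may use form the \emph{constraint
language}~$\Gamma$. Schaefer proved that, on the Boolean domain, deciding
whether a solution exists is either in $\mathbf{P}$ or \NP-complete for
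each $\Gamma$~\cite{Sch}; Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk} did the
same for all finite domains. Feder~\cite{Fed} and Dalmau and
Ford~\cite{DF} studied Boolean instances of bounded \emph{degree}, where
each variable has a limited number of occurrences. They allow
\emph{pins}, which are constraints fixing a variable to $0$ or to~$1$,
and so shall we. In that setting, a degree bound of three does not change
the complexity of the decision problem~\cite{DF}.

\subsection{Counting CSP}

The problem $\nCSP(\Gamma)$ asks for the number of solutions. For Boolean
$\Gamma$, Creignou and Hermann showed that it is \nP-complete unless all
the relations are affine, in which case linear algebra solves
it~\cite{CH}. By work of Cai, Lu and Xia, the same is true of instances
of degree three~\cite{CLX}.

\subsection{Approximate counting}

Dyer, Goldberg and Jerrum found that approximation splits the non-affine
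Boolean languages into two groups~\cite{DGJ}. Those whose relations are
built from implications and pins are equivalent to \nBIS, the problem of
counting independent sets in bipartite graphs. The rest are equivalent
to \nSAT. The approximability of \nBIS{} is still unresolved;
see~\cite{LY} for recent progress.

Here, degree bounds do matter: independent sets can be approximately
counted in graphs of degree at most five~\cite{Wei} but not in graphs of
degree six, unless $\NP=\RP$~\cite{Sly}. Dyer, Goldberg, Jalsenius and
Richerby proved that, when pins are available, the three-way
classification holds for every degree bound
$d\geq 6$~\cite[Theorem~24]{DGJR}. Later work has treated related models.
Yamakami allows complex weights and arbitrary unary
constraints~\cite{Yam}, McQuillan studies degree two with weights on the
variables~\cite{McQ}, and Galanis, Goldberg and Yang dispense with pins
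when the degree bound is sufficiently large in terms
of~$\Gamma$~\cite{GGY}.

\subsection{Our result}

We give a new proof of the trichotomy of~\cite{DGJR}, which is
Theorem~\ref{thm:main} below. The original proof shows, by induction on
arity and a case analysis, that a relation either simulates equality at
degree three or is a conjunction of pins with ORs or with NANDs. The
first alternative is passed to the unbounded-degree trichotomy
of~\cite{DGJ}, and the second is handled with normal forms and
independent sets in hypergraphs.

Our proof of Theorem~\ref{thm:main} omits all of these steps. We pin as
many arguments of a relation as we can while keeping it non-affine, and
show that exactly three tuples survive (Lemma~\ref{lem:three}). Two of
the remaining arguments then behave as OR, NAND or implication. If the
language is not built from implications and pins, a second minimal
pinning gives OR, NAND or disequality (Lemma~\ref{lem:meet}). An
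implication followed by a disequality is a NAND, so we obtain OR or NAND
in any case. The gadget uses each of its two arguments only once.
Placing a copy on every edge of a graph therefore preserves both the
number of independent sets and the degree bound.

The only complexity results needed for Theorem~\ref{thm:main} are Sly's
theorem on independent sets and an equivalence with \nBIS{} due to Dyer,
Goldberg, Greenhill and Jerrum~\cite{DGGJ}. Each concerns a single binary
relation, and the original proof depends on the same two papers. We also
reprove the four-way classification for
$d\geq 3$~\cite[Theorem~23]{DGJR}, as Theorem~\ref{thm:low}.

The closest earlier use of our method is McQuillan's study of minimal
pinnings~\cite[Section~4]{McQ}, and Lemma~\ref{lem:meet} is his
Lemma~16. Creignou, Khanna and Sudan showed that OR, NAND or implication
can be implemented from any non-affine relation and a
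pin~\cite[Lemma~5.30]{CKS}, but they identify variables, which raises
degrees. Lemma~\ref{lem:three} avoids identification by using both pins;
we are not aware of an earlier statement of it. The cycles that we use to
split variables, in the \nBIS{} case and in Theorem~\ref{thm:low}, are
taken from~\cite{DGJR}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results that we
quote. Section~\ref{sec:classes} describes the two relevant classes of
relations by closure properties, and Section~\ref{sec:realize} defines
our gadgets. The substance of the proof is in
Section~\ref{sec:classify}, where the gadgets are found.
Section~\ref{sec:complexity} deduces the trichotomy and then treats lower
degree bounds.


\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic notation}

A relation is a set $R\subseteq\{0,1\}^r$, with $r\geq 1$. We think of
its tuples $\ba=a_1\dots a_r$ as the rows of a table with $r$ columns.
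Meet ($\wedge$), join ($\vee$) and addition modulo~$2$ ($\oplus$) act
column by column, and the distance between two tuples is the number of
columns in which they differ. We write $\bar 0$ and $\bar 1$ for the
constant tuples and use the binary relations
\begin{gather*}
  \Ror=\{01,10,11\},\qquad \Rnand=\{00,01,10\},\qquad
  \Rimp=\{00,01,11\},\\
  \Req=\{00,11\},\qquad \Rneq=\{01,10\}.
\end{gather*}

A \emph{face} of $R$ is obtained by \emph{pinning} some columns, possibly
none: we prescribe a value for each and keep the tuples of $R$ that have
those values. A relation $B$ is a \emph{minor} of $R$ if, for some face
$F$ of $R$, projection onto some list of distinct unpinned columns is a
bijection from $F$ to~$B$.

\subsection{Boolean constraint satisfaction problems}

A constraint language $\Gamma$ is a finite set of relations, and $\Gpin$
consists of the two unary relations $\{0\}$ and $\{1\}$. An
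\emph{instance} over $\Gamma$ has a set of variables and a set of
constraints $R(x_1,\dots,x_r)$, where $R\in\Gamma$ and the $x_i$ are
variables, possibly with repeats. A \emph{solution} gives each variable a
value in $\{0,1\}$ so that every constraint holds. The \emph{degree} of a
variable is its total number of occurrences in constraints, including
pins. The problem $\nCSP_d(\Gamma)$ is to count the solutions of an
instance over $\Gamma$ whose variables all have degree at most~$d$.

\subsection{Approximation complexity}

A \emph{fully polynomial randomized approximation scheme} (FPRAS) for a
counting problem takes an instance and $\epsilon\in(0,1)$ and, with
probability at least $\frac34$, returns the count to within a factor
of~$e^{\epsilon}$. Its running time is polynomial in the instance size
and $1/\epsilon$. We write $f\APle g$ if there is an
approximation-preserving reduction from $f$ to $g$, in the sense
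of~\cite{DGGJ}, and $f\APeq g$ if there are reductions both ways. Such
reductions compose, and they turn an FPRAS for $g$ into one for~$f$. Ours
are of the simplest kind: in polynomial time, they either find that the
answer is zero or construct an instance of $g$ with the same answer.

Let \nIS{} be the problem of counting the independent sets of a graph.
Its restriction to graphs of maximum degree at most $d$ is $\nIS_d$, and
its restriction to bipartite graphs is \nBIS. Let \nSAT{} be the problem
of counting the satisfying assignments of a CNF formula, and let \nPN{}
be its restriction to formulae in which each clause has at most one
positive and at most one negative literal.

\begin{theorem}
\label{thm:quoted}
The following hold.
\begin{enumerate}\tight
\item[\textup{(i)}] \textup{\cite[Theorem~2]{Sly}} For $d\geq 6$,
  $\nIS_d$ has no FPRAS unless $\NP=\RP$.
\item[\textup{(ii)}] \textup{\cite{DGGJ}} $\nPN\APeq\nBIS$.
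\item[\textup{(iii)}] \textup{\cite{DGGJ}} $\nIS\APeq\nSAT$, and
  $f\APle\nSAT$ for every $f\in\nP$.
\end{enumerate}
\end{theorem}

Part~(iii) is used only for the lower degree bounds in
Section~\ref{sec:low}.


\section{Classes of relations}
\label{sec:classes}

A relation is \emph{affine} if a system of linear equations over
$\mathrm{GF}_2$ defines it, that is, if it is empty or a coset of a
subspace. Equivalently, it contains $\ba\oplus\bb\oplus\bc$ whenever it
contains $\ba$, $\bb$ and~$\bc$. We call a language affine if all its
relations are.

The class \IMconj{} consists of the relations defined by conjunctions of
pins and implications $x_i\rightarrow x_j$. Its description by closure
properties is essentially Birkhoff's~\cite{Bir}; see also
\cite[Corollary~18]{DGJ}.

\begin{lemma}
\label{lem:lattice}
A relation is in \IMconj{} if, and only if, it is closed under $\wedge$
and~$\vee$.
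\end{lemma}
\begin{proof}
Pins and implications are closed under both operations, so their
conjunctions are, too. Conversely, let $R$ be closed under both. Two
opposite pins define the empty relation, so assume $R\neq\emptyset$. We
show that $R$ contains any tuple $\bx$ that satisfies all the pins and
implications that hold throughout~$R$.

Let $\bm_0$ be the meet of all tuples of $R$. For each $i$ with $x_i=1$,
let $\bm_i$ be the meet of the tuples of $R$ with a $1$ in column~$i$;
there are such tuples, or a pin would force $x_i=0$. If $\bm_0$ has a $1$
in column~$j$, then a pin forces $x_j=1$. If $\bm_i$ does, then the
implication from column~$i$ to column~$j$ forces $x_j=1$. Since $\bm_i$
has a $1$ in column~$i$, the join of $\bm_0$ and the $\bm_i$ is exactly
$\bx$. Hence $\bx\in R$.
\end{proof}


\section{Realizing relations}
\label{sec:realize}

We say that $\Gamma$ \emph{realizes} a $k$-ary relation $B$ if there is
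an instance over $\Gamma\cup\Gpin$, called a \emph{gadget}, with distinct
\emph{terminal} variables $x_1,\dots,x_k$ such that
\begin{itemize}\tight
\item restriction to the terminals is a bijection from the solutions
  to~$B$, and
\item the terminals have degree one and the other variables have degree
  at most two.
\end{itemize}
This is the usual kind of gadget for degree-two problems; compare
\cite[Section~2]{McQ}.

\begin{lemma}
\label{lem:gadget}
\textup{(i)} $\Gamma$ realizes every minor of every relation
in~$\Gamma$.

\textup{(ii)} If $\Gamma$ realizes every relation in $\Gamma'$ and
$d\geq 2$, then
$\nCSP_d(\Gamma'\cup\Gpin)\APle\nCSP_d(\Gamma\cup\Gpin)$.
\end{lemma}
\begin{proof}
For~(i), apply the relation once, to distinct variables, and add the pins
that define the face. The terminals are the variables in the columns of
the projection. For~(ii), replace each $\Gamma'$-constraint by a copy of
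its gadget, with new non-terminal variables. Each solution extends
uniquely to the new variables, and no others arise. No old variable gains
an occurrence, and each new one has at most two.
\end{proof}


\section{Classifying relations}
\label{sec:classify}

Let $f$ be either the meet of two tuples or the sum of three, and suppose
that $R$ is not closed under~$f$. Among the faces of $R$ that are not
closed under $f$, let $F$ be minimal under inclusion. Call a pair or
triple of tuples of $F$ \emph{bad} if $f$ maps it outside~$F$.

If the members of a bad pair or triple agree in some column, we can pin
that column to their common value and still have a face that is not
closed under~$f$. By minimality, the column was already constant in~$F$.
Constant columns do not affect which pairs or triples are bad, so we
ignore them while studying~$F$. With this convention,
\begin{equation}
\label{eq:min}
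  \text{there is no column in which all members of a bad pair or triple
  agree.}
  \tag{$*$}
\end{equation}

\begin{lemma}
\label{lem:three}
If $R$ is not affine, then it has a face with exactly three tuples, and
one of $\Ror$, $\Rnand$ and $\Rimp$ is a minor of~$R$.
\end{lemma}
\begin{proof}
Let $F$ be a minimal non-affine face. Choose a bad triple
$(\ba,\bb,\bc)$ with $\ba$ and $\bb$ as close as possible. Its members
are distinct, since otherwise their sum would be one of them. Put
$\bv=\ba\oplus\bb$, so $\bc\oplus\bv\notin F$. Let $T$ be the set of
columns in which $\ba$ and $\bb$ agree. By~\eqref{eq:min}, $\bc$ differs
from $\ba$ in every column of~$T$.

First, \emph{every $\bt\in F$ agrees on $T$ with $\ba$ or with~$\bc$.}
If $\bt\oplus\bv\notin F$, then $(\ba,\bb,\bt)$ is bad so,
by~\eqref{eq:min}, $\bt$ differs from $\ba$ throughout $T$ and agrees
there with~$\bc$. If $\bt\oplus\bv\in F$, then $(\bt,\bt\oplus\bv,\bc)$
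is bad, so $\bt$ differs from $\bc$ throughout $T$ and agrees there
with~$\ba$.

Second, \emph{if $\bx,\by\in F$ agree on $T$, then $\bu=\bx\oplus\by$ is
$\bar 0$ or~$\bv$.} If not, the ones of $\bu$ form a non-empty proper
subset of the ones of~$\bv$. Then $\bx$ and $\by$ are closer than $\ba$
and $\bb$, so neither $(\bx,\by,\ba)$ nor $(\bx,\by,\bc)$ is bad. That
is, $\ba\oplus\bu$ and $\bc\oplus\bu$ are in~$F$. But now
$(\ba\oplus\bu,\,\bb,\,\bc\oplus\bu)$ is bad and its first two members
are closer than $\ba$ and $\bb$, a contradiction.

These two facts give $F\subseteq\{\ba,\ba\oplus\bv,\bc,\bc\oplus\bv\}$,
so $F=\{\ba,\bb,\bc\}$. Any non-constant column separates one of the
three tuples from the other two, and a second column separates those two.
Projecting onto these columns gives a binary relation with three tuples.
Up to the order of the columns, it is $\Ror$, $\Rnand$ or~$\Rimp$.
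\end{proof}

\begin{lemma}[McQuillan {\cite[Lemma~16]{McQ}}]
\label{lem:meet}
If $R\notin\IMconj$, then one of $\Ror$, $\Rnand$ and $\Rneq$ is a minor
of~$R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lattice}, and exchanging $0$ with $1$ if necessary, we
may assume that $R$ is not closed under~$\wedge$. Let $F$ be a minimal
face that is not closed under $\wedge$, and let $(\ba,\bb)$ be a bad
pair. By~\eqref{eq:min}, the members of any bad pair are complementary.
In particular, $\ba\wedge\bb=\bar 0\notin F$.

Any other $\bt\in F$ is complementary to neither $\ba$ nor $\bb$, so
$\bt\wedge\ba$ and $\bt\wedge\bb$ are in~$F$. Their meet is $\bar 0$, so
they form a bad pair and are complementary. Their join, which is $\bt$,
is therefore~$\bar 1$. Thus, $F$ is $\{\ba,\bb\}$ or
$\{\ba,\bb,\bar 1\}$. Neither $\ba$ nor $\bb$ is $\bar 0$, so there are
two columns in which $\ba$ reads $01$ and $\bb$ reads~$10$. Projecting
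onto them gives the minor $\Rneq$ or~$\Ror$.
\end{proof}

\begin{proposition}
\label{prop:classify}
Suppose that $\Gamma$ is not affine. If $\Gamma\subseteq\IMconj$, then
$\Gamma$ realizes $\Rimp$. Otherwise, it realizes $\Ror$ or~$\Rnand$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:three}, some relation in $\Gamma$ has $\Ror$, $\Rnand$
or $\Rimp$ as a minor, and $\Gamma$ realizes that minor by
Lemma~\ref{lem:gadget}. Closure under $\wedge$ and $\vee$ passes to faces
and projections, and neither $\Ror$ nor $\Rnand$ is closed under both.
So, if $\Gamma\subseteq\IMconj$, the minor is~$\Rimp$.

If $\Gamma\nsubseteq\IMconj$, then $\Gamma$ also realizes $\Ror$,
$\Rnand$ or $\Rneq$, by Lemma~\ref{lem:meet}. The only case left is that
it realizes both $\Rimp$ and $\Rneq$. Join their gadgets to form
$\Rimp(x,z)\wedge\Rneq(z,y)$. The variable $z$ has degree two and is
determined by $y$, so this is a gadget for $\Rnand(x,y)$.
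\end{proof}


\section{Complexity}
\label{sec:complexity}

\subsection{The trichotomy}

\begin{proposition}
\label{prop:bis}
If $\Gamma\subseteq\IMconj$ is not affine and $d\geq 3$, then
$\nCSP_d(\Gamma\cup\Gpin)\APeq\nBIS$.
\end{proposition}
\begin{proof}
Writing out each constraint as its defining pins and implications gives
an instance of \nPN. Hence $\nCSP_d(\Gamma\cup\Gpin)\APle\nBIS$, by
Theorem~\ref{thm:quoted}(ii).

Conversely, given a bipartite graph with sides $U$ and $W$, impose
$\Rimp(u,w)$ for each edge $uw$ with $u\in U$ and $w\in W$. Solutions
correspond to independent sets, by taking the vertices of $U$ with
value~$1$ and the vertices of $W$ with value~$0$. Now \emph{split} each
variable $x$ of degree $\ell>3$: replace its occurrences by new variables
$x_1,\dots,x_\ell$ and add the cycle
$x_1\rightarrow x_2\rightarrow\dots\rightarrow x_\ell\rightarrow x_1$.
The cycle says precisely that the $x_i$ are equal. The number of
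solutions is unchanged and all degrees are now at most three. Since
$\Gamma$ realizes $\Rimp$ by Proposition~\ref{prop:classify},
Lemma~\ref{lem:gadget} completes the reduction.
\end{proof}

\begin{proposition}
\label{prop:is}
If $\Gamma$ is not affine, $\Gamma\nsubseteq\IMconj$ and $d\geq 2$, then
$\nIS_d\APle\nCSP_d(\Gamma\cup\Gpin)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:classify}, $\Gamma$ realizes some
$B\in\{\Ror,\Rnand\}$. Given a graph of maximum degree at most $d$,
impose $B(u,v)$ for each edge~$uv$. The solutions are the indicator
functions of the independent sets if $B=\Rnand$, and of their complements
if $B=\Ror$. Apply Lemma~\ref{lem:gadget}.
\end{proof}

\begin{theorem}[Dyer, Goldberg, Jalsenius and Richerby]
\label{thm:main}
For every Boolean constraint language $\Gamma$ and every $d\geq 6$, the
problem $\nCSP_d(\Gamma\cup\Gpin)$
\begin{itemize}\tight
\item is in \FP, if $\Gamma$ is affine;
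\item is AP-interreducible with \nBIS, if $\Gamma$ is not affine and
  $\Gamma\subseteq\IMconj$;
\item has no FPRAS unless $\NP=\RP$, in all other cases.
\end{itemize}
\end{theorem}
\begin{proof}
In the first case, an instance is a system of linear equations over
$\mathrm{GF}_2$, and Gaussian elimination counts its solutions. The
second case is Proposition~\ref{prop:bis}. The third follows from
Proposition~\ref{prop:is} and Theorem~\ref{thm:quoted}(i).
\end{proof}

\subsection{Lower degree bounds}
\label{sec:low}

The proof of the main theorem is complete. We now show that the same
method gives the finer classification for $d\geq 3$, whose statement
needs some further terminology from~\cite{DGJR}.

A relation is in \NANDconj{} if it is defined by a conjunction of pins
and NANDs of any arity. By substituting pinned values and discarding
redundant terms, we can make such a formula \emph{normalized}: each NAND
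has at least two arguments, these are distinct and unpinned, and they are
not all arguments of any one other NAND. Fix a normalized formula for
each relation of a language $\Gamma\subseteq\NANDconj$. The \emph{width}
of $\Gamma$ is the largest arity of a NAND in these formulae, and its
\emph{variable rank} is the largest number of occurrences of a variable
in one formula. Exchanging $0$ with $1$ gives the corresponding
definitions for \ORconj.

A set of vertices of a hypergraph is independent if it contains no
hyper-edge. The problem $\nHIS{d}$ is to count these sets when each
hyper-edge has between $1$ and $w$ vertices and each vertex lies in at
most $d$ hyper-edges.\footnote{Requiring some hyper-edge to have exactly
$w$ vertices gives an equivalent problem, since adding a disjoint one
multiplies the count by $2^w-1$.}

The next lemma takes the place of the inductive classification
in~\cite[Section~5]{DGJR}.

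\begin{lemma}
\label{lem:flip}
If $R\notin\NANDconj$, then one of $\Req$, $\Rimp$, $\Rneq$ and $\Ror$ is
a minor of~$R$.
\end{lemma}
\begin{proof}
The empty relation is in \NANDconj, so $R\neq\emptyset$. Suppose that
changing a $1$ to a $0$ in a non-constant column never takes a tuple out
of~$R$. Pin the constant columns, and impose a NAND on each set of
non-constant columns that no tuple of $R$ fills with ones. Every tuple of
$R$ satisfies this formula. Any tuple that satisfies it comes from a
tuple of $R$ by changes of the kind just described, so is in~$R$. This
contradicts $R\notin\NANDconj$.

Hence, for some column $i$, there are $\ba,\bb\in R$ with $a_i=1$,
$b_i=0$ and $\ba'\notin R$, where a prime denotes flipping column~$i$.
Choose such $\ba$ and $\bb$ as close as possible, and let $F$ be the face
obtained by pinning the columns in which they agree to their common
values. Let $\bt\in F\setminus\{\ba,\bb\}$. Then $\bt$ is closer to $\ba$
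than $\bb$ is, so $t_i=1$. It is also closer to $\bb$ than $\ba$ is, so
$\bt'\in R$. Thus $\bt'$ is a tuple of $F$ with a $0$ in column~$i$, and
we have just seen that $\bb$ is the only one. Therefore, $F$ is
$\{\ba,\bb\}$ or $\{\ba,\bb,\bb'\}$.

As $\bb\neq\ba'$, the tuples $\ba$ and $\bb$ differ in some column
$j\neq i$. In columns $(j,i)$, the tuples $\ba,\bb,\bb'$ read $11,00,01$
if $a_j=1$ and $01,10,11$ if $a_j=0$. The first case gives the minor
$\Req$ or $\Rimp$, and the second gives $\Rneq$ or~$\Ror$.
\end{proof}

\begin{theorem}[Dyer, Goldberg, Jalsenius and Richerby]
\label{thm:low}
Let $d\geq 3$. The first two cases of Theorem~\ref{thm:main} still hold.
If $\Gamma$ is not affine and $\Gamma\nsubseteq\IMconj$, then:
\begin{itemize}\tight
\item if $\Gamma$ is contained in \ORconj{} or in \NANDconj, and has
  width $w$ and variable rank $k$, then
  $\nHIS{d}\APle\nCSP_d(\Gamma\cup\Gpin)\APle\nHIS{kd}$;
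\item if it is contained in neither, then
  $\nCSP_d(\Gamma\cup\Gpin)\APeq\nSAT$.
\end{itemize}
\end{theorem}
\begin{proof}
The proofs of the first two cases used only $d\geq 3$. For the others,
note that exchanging $0$ with $1$ preserves numbers of solutions,
affineness and \IMconj, and swaps \ORconj{} with \NANDconj.

\smallskip
\noindent\emph{Case 1: $\Gamma$ is contained in \ORconj{} or in
\NANDconj.} By symmetry, assume $\Gamma\subseteq\NANDconj$. Since
$\Gamma$ is not affine, $w\geq 2$. Take a relation whose formula has a
NAND with $w$ arguments, and let $2\leq s\leq w$. Keep the formula's
pins, pin $w-s$ of those $w$ arguments to~$1$, and pin every remaining
variable outside that NAND to~$0$. Each other NAND now has an argument
equal to~$0$, so the $s$-ary NAND is a minor. The independent sets of a
hypergraph are described by one NAND for each hyper-edge (a pin, for a
hyper-edge of size one). Lemma~\ref{lem:gadget} gives the first
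reduction.

For the second, expand each constraint into its formula, so that each
variable lies in at most $kd$ NANDs. Delete the NANDs that contain a
variable pinned to~$0$, and remove the variables pinned to~$1$ from the
rest. If two pins conflict or a NAND loses all its arguments, the answer
is zero. Otherwise, the remaining NANDs are the hyper-edges of an
instance of $\nHIS{kd}$ on the unpinned variables, whose independent sets
correspond to the solutions.

\smallskip
\noindent\emph{Case 2: $\Gamma$ is contained in neither.} By
Theorem~\ref{thm:quoted}(iii), it suffices to give a reduction from~\nIS.
By Proposition~\ref{prop:classify} and symmetry, we may assume that
$\Gamma$ realizes $\Rnand$. By Lemma~\ref{lem:flip}, it also realizes
some $B\in\{\Req,\Rimp,\Rneq,\Ror\}$. Given a graph, impose $\Rnand$ on
each edge. Split each variable of degree $\ell>3$ into
$x_1,\dots,x_\ell$, one for each occurrence, and add the following
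constraints for all $i$, with indices modulo~$\ell$.
\begin{itemize}\tight
\item If $B$ is $\Req$ or $\Rimp$, add $B(x_i,x_{i+1})$. This implies
  $x_i\leq x_{i+1}$.
\item If $B$ is $\Rneq$ or $\Ror$, add $\Rnand(x_i,y_i)$ and
  $B(y_i,x_{i+1})$, where $y_i$ is new. These imply
  $x_i\leq 1-y_i\leq x_{i+1}$.
\end{itemize}
Around the cycle, every inequality must be an equality. So the $x_i$ have
a common value, which determines the $y_i$, and both common values
satisfy the added constraints. The instance has degree at most three and
one solution for each independent set. Lemma~\ref{lem:gadget} finishes
the proof.
\end{proof}

The bound $d\geq 6$ enters Theorem~\ref{thm:main} only through Sly's
theorem. It cannot be lowered unless $\NP=\RP$, because Weitz's
algorithm~\cite{Wei} applies to $\Gamma=\{\Rnand\}$ when $d\leq 5$. For
$3\leq d\leq 5$, Liu and Lu's work on counting solutions of monotone CNF
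formulae~\cite{LL} addresses the hypergraph problems in
Theorem~\ref{thm:low}, but our argument does nothing to narrow the gap
between $d$ and $kd$. At degree two, the gadgets of
Proposition~\ref{prop:classify} still exist, but there is no room to
split variables. We leave open whether minimal faces can help to classify
these remaining cases.


\end{document}
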